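\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Flag-transitive symmetric $2$-designs]{The parameters of the symmetric $2$-designs with a flag-transitive, point-imprimitive automorphism group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{05B05; 05B25; 20B25}
\keywords{Symmetric design; automorphism group; flag-transitive design}

\begin{abstract}
We determine all triples $(v,k,\lambda)$ for which a symmetric $2$-$(v,k,\lambda)$ design has a flag-transitive, point-imprimitive automorphism group. They are the parameters of the symplectic designs, those of the complements of $PG(2m-1,2)$ and $PG(2m-1,4)$, and four further triples. In particular $k\leq 5\lambda$, and this is sharp.
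\end{abstract}
\maketitle

\section{Introduction and Main Result}

A \emph{symmetric $2$-$(v,k,\lambda)$ design} $\D$ has $v$ points and $v$ blocks of size $k$, any two points lying in exactly $\lambda$ blocks. It is \emph{non-trivial} if $2<k<v-1$. A group $G$ of automorphisms is \emph{flag-transitive} if it is transitive on the incident point-block pairs. It is \emph{point-imprimitive} if it preserves a non-trivial partition of the points, and \emph{point-quasiprimitive} if all its non-trivial normal subgroups are point-transitive.

For flag-transitive, point-imprimitive designs, $k$ is bounded in terms of $\lambda$ by a theorem of Davies \cite{Da}. In the symmetric case O'Reilly Regueiro \cite{ORR} gave a quadratic bound, and Praeger and Zhou \cite{PZ} listed the feasible parameters with $k>\lambda(\lambda-3)/2$. Montinaro \cite{Mo1,Mo2} then proved that a design in this range is one of the eight known designs with parameters $(15,8,4)$, $(16,6,2)$, $(45,12,3)$ or $(96,20,4)$. Further classifications cover $\lambda\leq10$ \cite{MS}, $v<100$ \cite{GaM}, sporadic socles \cite{AD} and the socle $PSL_2(q)$ \cite{LGL}. Here we remove the hypothesis $k>\lambda(\lambda-3)/2$, and impose nothing in its place.

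\begin{theorem}\label{main}
Let $\D$ be a non-trivial symmetric $2$-$(v,k,\lambda)$ design with a flag-transitive, point-imprimitive automorphism group. Then $(v,k,\lambda)$ is one of the following:
\begin{enumerate}
\item $\left(2^{2m},\,2^{m-1}(2^m-1),\,2^{m-1}(2^{m-1}-1)\right)$ with $m\geq2$;
\item $\left(\frac{q^{2m}-1}{q-1},\,q^{2m-1},\,q^{2m-2}(q-1)\right)$ with $m\geq2$ and $q\in\{2,4\}$;
\item $(45,12,3)$, $(96,20,4)$, $(144,66,30)$ or $(1408,336,80)$.
\end{enumerate}
\end{theorem}

Every listed triple occurs. For (1), take the symplectic design with the group $2^{2m}:GL_m(2)$ \cite{CP}. For (2), take the complement of $PG(2m-1,q)$ with the group induced by $\Gamma L_m(q^2)$ \cite{CK}. For (3), see \cite{P}, \cite{LPR}, \cite{AD} and \cite{CP} respectively. We do not determine the isomorphism types in general, but with \cite{Mo2} we obtain the following.

\begin{corollary}
Under the same hypotheses $k\leq5\lambda$, with equality only for the four $2$-$(96,20,4)$ designs. If $k>7\lambda/3$, then $\D$ is one of the seven known designs with parameters $(16,6,2)$, $(45,12,3)$ or $(96,20,4)$, or has parameters $(1408,336,80)$.
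\end{corollary}

The proof runs as follows. In Section 2 we show that a block meets more than half of the classes of any invariant partition, and that the quotient of $\D$ by an intransitive normal subgroup is a symmetric design with $k<2\lambda$. Sections 3 and 4 treat quasiprimitive groups, including the primitive ones with $k<2\lambda$, so that all possible quotients are available. Section 5 decides by induction which quotients can be extended.

We use Montinaro's theorem, the classification of finite simple groups, and the lists of large maximal subgroups in \cite{AB,ABD2,YLLC}. The decomposition of $\D$ along a partition goes back to Camina and Zieschang \cite{CZ}, and our use of subdegrees follows Saxl \cite{Sa}. Several inequalities below leave finitely many cases. These are settled by divisibility tests, which we state so that they can be repeated with the group orders in \cite{At,BHRD,KL}.

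\section{Preliminary reductions}

Let $G$ be flag-transitive on a non-trivial symmetric design $\D$. Fix a flag $(x,B)$ and put $H=G_x$, $K=G_B$. Write $k/\lambda=a/b$ in lowest terms, and $\theta=(k-\lambda)/k^2$. The dual design has the same parameters, so the roles of $H$ and $K$ can be exchanged. We write $G^\Sigma$ and $G(\Sigma)$ for the image and the kernel of an action on $\Sigma$, and $n_p$ for the $p$-part of $n$.

\begin{lemma}\label{basic}
\begin{enumerate}
\item $a$ divides every non-trivial subdegree of $G$. Hence $|J:H|\equiv1\pmod a$ for $H\leq J\leq G$. For a prime $r\mid a$, a Sylow $r$-subgroup of $G$ fixes exactly one point.
\item $1_H^G=1_K^G$. Hence $H$ and $K$ meet each conjugacy class of $G$ in equally many elements, and have equally many orbits on each $G$-set.
\end{enumerate}
\end{lemma}

\begin{proof}
An $H$-orbit $O\neq\{x\}$ satisfies $\lambda|O|=k|B\cap O|$, which gives (1). Part (2) holds because the incidence matrix is non-singular.
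\end{proof}

Let $\Sigma$ be a non-trivial invariant partition with $d$ classes of size $c$. Let $x\in\Delta\in\Sigma$ and $M=G_\Delta$. The block $B$ meets a set $S$ of $s$ classes, each in $\ell\geq2$ points \cite{PZ}. Put
\begin{gather*}
u=d-s,\qquad e=\gcd(c,\ell),\qquad c=ec',\qquad \ell=e\ell',\\
\alpha=a\ell',\qquad \beta=bc',\qquad w=\alpha-\beta .
\end{gather*}

\begin{lemma}\label{arith}
\begin{enumerate}
\item $\gcd(\alpha,\beta)=1$, and $d=1+\alpha t$, $s=1+\beta t$, $u=wt$ for an integer $t$. Moreover $\alpha$ divides every non-trivial subdegree of $G^\Sigma$.
\item $ew=a-b$ and $\alpha>\ell w$. Thus $\alpha\geq3$, $u<(d-1)/\ell$ and $s>d/2$.
\item $\alpha\mid es$, $a\mid s$ and $\gcd(s,d)\mid w$.
\item $\theta=w/(\alpha s)$, and $d-1<\theta^{-1}\leq(d-1)^2$.
\item $c=e\beta/b=\ell\beta/(\alpha-\ell w)\leq(\alpha-1)^2$ and $c'>\max(\ell',w)$. If $u\geq2$, then $c<s$.
\item Both $a$ and $\ell'$ divide $|H^\Delta|$.
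\item If $u=1$, then $G^\Sigma$ is $2$-transitive and
\begin{equation}\label{u1}
d-2=bc',\qquad d-1=(b+e)\ell'.
\end{equation}
If also $c'=2$, then $(v,k)=(d^2,d(d-1)/2)$. If $c$ is a prime power, then $k=\lambda(\lambda+1)$ or $c^2<d^3$.
\end{enumerate}
\end{lemma}

\begin{proof}
From $\lambda(c-1)=k(\ell-1)$ we get $c=1+ay$ and $\ell=1+by$ for an integer $y$. Hence $\gcd(\alpha,\beta)=1$, $ew=a\ell-bc=a-b$ and $\alpha-\ell w=b\ell'$. One class meets $cs$ blocks, which $M$ permutes transitively. Two classes meet $c^2\lambda/\ell^2=cs\beta/\alpha$ common blocks. Counting as in Lemma \ref{basic} gives (1), and (2) follows. Also $\alpha\mid cs$ and $\alpha s-\beta d=w$, giving (3). Next, $\theta=(a-b)/(ak)=u/(s(d-1))$, giving (4).

In (5), only the last claim needs proof. As $a$ divides $s$ and $d-1$, it divides $u-1$. If $u\geq2$, then $wt>a>ew$, so $c\leq e\beta<t\beta<s$.

For (6), the distinct non-empty traces of blocks on $\Delta$ form a flag-transitive $2$-design. Its replication number $r_0$ divides $|H^\Delta|$, and $a\mid r_0$, $\ell\mid cr_0$.

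If $u=1$, then $K$ is transitive on the classes other than the one missed by $B$, and $t=w=1$. If $c'=2$, then $\ell'=1$ and $c=d$. If $b\ell'=1$, then $k=\lambda(\lambda+1)$. Otherwise, for $c$ a prime power, $\min(e,c')$ divides $b\ell'-1=bc'-e\ell'$. Then $d^2>c\min(e,c')$, while $d>\max(e,c')$.
\end{proof}

\begin{lemma}\label{cong}
Suppose that $u\geq2$ and $\alpha\mid\Phi\mid d-1$. If $\sigma(d-1)/\Phi\equiv\pm\rho\pmod\Phi$ with $0<\sigma<\rho$, then $c<(\rho+\sigma-1)\Phi$.
\end{lemma}

\begin{proof}
Put $z=\Phi/\alpha$, so that $t=z(d-1)/\Phi$. Since $a\mid wt-1$, we have $a\mid\rho zw\mp\sigma$. Now $ew<a$ gives $e\leq(\rho+\sigma-1)z$, and $c<e\alpha$.
\end{proof}

The next lemma transfers Haemers' eigenvalue bound \cite{Ha} to an arbitrary $G$-set.

\begin{lemma}\label{mix}
Let $\Pi$ be a transitive $G$-set. Let $X$ and $X'$ be non-empty proper subsets, invariant under $H$ and $K$ respectively. Put $j=|X\cap X'|$ and $\mu=|X||X'|/|\Pi|$.
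\begin{enumerate}
\item $(j-\mu)^2\leq\theta|X||X'|(1-|X|/|\Pi|)(1-|X'|/|\Pi|)$. In particular, $j=0$ implies $d-1<\theta^{-1}\leq(|\Pi|/|X|-1)(|\Pi|/|X'|-1)$.
\item Given $X$, some $K$-orbit $X'$ has $j\neq\mu$.
\item If $X$ is $M$-invariant, then $j<2\mu$. So $\mu\leq1/2$ implies $j=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Attach $X^g$ to the point $x^g$, and $X'^g$ to the block $B^g$. Fix $z\in\Pi$. The points and the blocks whose attached sets contain $z$ have densities $|X|/|\Pi|$ and $|X'|/|\Pi|$, and they form $vkj/|\Pi|$ flags. The non-principal singular values of the incidence matrix equal $\sqrt{k-\lambda}$, and (1) follows. If (2) failed, this set of points would have the same density in every block as in the point set, contradicting non-singularity. Finally, $\mu$ is the mean of $|X^g\cap X'|$ over the $d$ classes $\Delta^g$, and $s>d/2$ of them give the value $j$.
\end{proof}

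\begin{lemma}\label{quot}
Let $\Sigma$ be the set of point-orbits of a normal subgroup $N$. Then $N$ has $d$ orbits on blocks, each of length $c$. With $\Sigma$ they form a symmetric $2$-$(d,s,s\beta/\alpha)$ design $\D/N$, possibly trivial, on which $G^\Sigma$ is flag-transitive. Its ratio $k/\lambda$ is $\alpha/\beta<2$.
\end{lemma}

\begin{proof}
The first claim follows from Lemma \ref{basic}(2). The blocks of an $N$-orbit meet the same classes, and Lemma \ref{arith} gives the rest.
\end{proof}

By \cite{Mo2}, \emph{from now on we assume that $k\leq\lambda(\lambda-3)/2$ whenever $G$ is imprimitive on points or on blocks}. This excludes $k=\lambda(\lambda+1)$.

\section{Reduction to the almost simple case}

Write $[n]=(q^n-1)/(q-1)$. We say that a group $T$ has \emph{projective type} on $\Sigma$ if the following hold:
\begin{itemize}
\item $T^\Sigma$ is $PSL_n(q)$, $PSp_n(q)$, $\Omega_{n+1}(q)$ with $n$ even, or $G_2(q)$ with $n=6$;
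\item $\Sigma$ is a class of $[n]$ maximal parabolic subgroups;
\item $S$ consists of those opposite to a given parabolic subgroup.
\end{itemize}
Then $s=q^{n-1}$, $\alpha=q$ and $w=1$. The aim of Sections 3 and 4 is the following result.

\begin{theorem}\label{QP}
Let $G$ be point-quasiprimitive. Assume that $G$ is point-imprimitive or that $k<2\lambda$. Then one of the following holds:
\begin{enumerate}
\item $G$ is primitive, and $(v,k)$ is $(4^m,2^{m-1}(2^m+1))$, $(36,21)$ or $(144,78)$;
\item $G$ is primitive and almost simple with flag-transitive socle. Either the socle has projective type with $n,q\geq3$, or $(v,k)$ is $(56,45)$, $(176,126)$ or $(14080,12636)$;
\item the socle of $G$ has projective type on a partition with $(q,c)=(4,3)$ or $(16,5)$;
\item $(v,k,\lambda)=(144,66,30)$.
\end{enumerate}
\end{theorem}

Choose $\Sigma$ so that $G$ is primitive on it; the action is faithful. If $G$ is point-primitive, let $\Sigma$ consist of the points and put $c=\ell=e=1$. Then $\alpha>2w$ and $u\geq2$. Parts (1), (3), (4) of Lemma \ref{arith}, and Lemma \ref{mix}, remain valid.

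The next lemma does not assume quasiprimitivity. Its conclusion gives the parameters in Theorem \ref{main}(2).

\begin{lemma}\label{proj}
Let $c>1$. Let $T$ be a point-transitive quasisimple normal subgroup of $G$ having projective type on $\Sigma$, with $q=p^f$. If $O^{p'}(T_\Delta)$ acts trivially on $\Delta$, then $(q,c,\ell)=(4,3,2)$ or $(16,5,4)$.
\end{lemma}

\begin{proof}
The group $T_\Delta^\Delta$ is cyclic and regular, of order dividing $q-1$, and $H$ induces field automorphisms on it. So $a$ and $\ell'$ divide $f$, while $a\ell'=q$. Hence $q\in\{4,16\}$ and $a=\ell'=\sqrt q$. Since $c=e(q-1)/b$ divides $q-1$ and $e=a-b$ is coprime to $b$, we get $e=1$.
\end{proof}

\begin{lemma}\label{ONS}
Either $G$ is almost simple, or Theorem \ref{QP}(1) holds.
\end{lemma}

\begin{proof}
We apply the O'Nan--Scott theorem to $G^\Sigma$.

\emph{Affine type.} Here $c=1$ and $B$ is a difference set in an elementary abelian $r$-group. If $r=2$, Mann's theorem \cite{Ma} gives $(v,k)=(4^m,2^{m-1}(2^m+1))$.

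Let $r$ be odd. We claim that, for a suitable origin, $\chi(B)$ is real for some character $\chi\neq1$. If $|K|$ is even, an involution of $K$ fixes a point and inverts some $\chi$. If $|K|$ is odd, then $G$ is solvable, so $K$ is conjugate to $H$ and fixes a point. The $K$-orbits $B$ and $-B$ then coincide, as $k>v/2$.

Thus $k-\lambda=\chi(B)^2$ is a square or $r$ times a square. By $(k-\lambda)(v-1)=k(v-k)$, it is a square $\sigma^2$ with $\sigma_r=k_r$. So $k_r\mid\lambda$. One of $k\pm\sigma$ has $r$-part $k_r$, and their product is $\lambda v$, so $v$ divides the other. Then $v-k\leq\sigma\leq\sqrt{v-k}$, which is impossible.

\emph{Types preserving a product structure.} Let $\Sigma=\Gamma^m$ with $m\geq2$ and $\gamma=|\Gamma|\geq5$. Take $\Pi=\Gamma\times\{1,\dots,m\}$, and let $X$ be the set of coordinates of $\Delta$. Some $K$-orbit has $|j-\mu|\geq1/\gamma$. Hence $\gamma^m-1<m^2\gamma^3/4$, and $m\leq3$.

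Over each $K$-orbit on $\{1,\dots,m\}$ only one $K$-orbit on $\Pi$ meets $X$, since otherwise $s\leq d/2$. So some $K$-orbit misses $X$. Then $\gamma^m-1<(\gamma-1)(m\gamma-1)$, and $m=2$.

Let the two projections of $S$ have sizes $\gamma_1,\gamma_2$; they are not both $\gamma$. Counting the members of $S$ that share one coordinate with $\Delta$ gives
\[
s/\gamma_1+s/\gamma_2-2=2(s-1)/(\gamma+1).
\]
If $\gamma_1+\gamma_2\leq2\gamma-2$, then $s\leq\gamma(\gamma-1)/2$. Otherwise $s=2\gamma^2(\gamma-1)/(3\gamma-1)$, which is not an integer.

\emph{Diagonal type.} Here the socle is $T^m$ and $d=|T|^{m-1}$. If $m=2$, a prime $r\mid\alpha$ is coprime to $|T|$. A Sylow $r$-subgroup of $M$ then consists of field automorphisms and fixes more than one class, which is impossible. If $m=3$ or $4$, then $s\leq|M|\leq m!\,|T||\Out(T)|<d/2$.

Let $m\geq5$. Take a $G$-orbit of $\kappa$ pairs $\{i,j\}$ of factors. Let $\Pi$ consist of these pairs, each together with a possible value of $x_i^{-1}x_j$. Then $|X|=\kappa$ and $|\Pi|=\kappa|T|$. As above $d-1<\kappa^2|T|^3/4$, which is false.
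\end{proof}

\section{The almost simple case}

Let $T$ be the socle of $G$. It is transitive on points and on blocks, so $|H\cap T|=|K\cap T|$. Note that $c\ell s$ divides $|M|$; in particular $d<2|M|$. If $u\geq2$, Lemma \ref{arith} gives the following test, which depends only on the action of $G$ on $\Sigma$:
\begin{itemize}
\item[$(*)$] some divisor $s$ of $|M|$ with $d/2<s<d-1$ has these properties: $\alpha=(d-1)/\gcd(d-1,s-1)$ is at least $3$ and divides all non-trivial subdegrees, and $\alpha\mid es$ for some $e\geq1$ with $ew<\gcd(\alpha,s)$, where $w=\alpha(d-s)/(d-1)$.
\end{itemize}

\begin{lemma}\label{alt}
Theorem \ref{QP} holds if $T$ is sporadic, alternating, $PSL_2(q)$ or ${}^2F_4(2)'$.
\end{lemma}

\begin{proof}
For sporadic $T$, by \cite{AD}, the imprimitive case gives $(144,66,30)$. The primitive cases with $k<2\lambda$ are $(176,126,90)$ and $(14080,12636,11340)$, with $G=T$. For $T=PSL_2(q)$, no primitive example has $k<2\lambda$ \cite{ABD1,LGL}. The imprimitive symmetric examples are the complements of $PG(3,2)$ and $PG(3,4)$, with groups $P\Gamma L_2(4)$ and $P\Gamma L_2(16)$ \cite{LGL}. The Tits group fails $(*)$. So let $T=A_n$ with $n\geq7$.

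\emph{$M$ fixes a letter.} Then $1<c\leq(n-2)^2$ and $a\mid\gcd(c-1,n-1)$. The group $H\cap T$ fixes a further letter or pair of letters, or $n\leq9$. In all cases $c\geq n-1$. If $a=2$, then $e=1$ and $c<n-1$. So $a\geq3$, which leaves $(n,c)=(7,10)$ and $(8,15)$, with $u=1$. The first gives $(k,\lambda)=(24,8)$, excluded by our assumption. In the second, $k=35$ does not divide $|H|=168$.

\emph{$M$ fixes a $\kappa$-set $X$, where $2\leq\kappa<n/2$.} Let $\Pi$ be the set of letters, and choose a $K$-orbit $X'$ of size $y$ with $j\neq\mu$. By Lemma \ref{mix}(1), each of $X$ and its complement meets both $X'$ and its complement. If $\kappa=2$, at most half of the pairs adjacent to $X$ lie in $S$, although the proportion is $\beta/\alpha$.

For $\kappa\geq3$ we have $d-1<\kappa(n-\kappa)n^2/4$ and $d/2<s\leq\binom yj\binom{n-y}{\kappa-j}$. These force $n\leq25$. Also $\alpha$ divides $d-1$, $\kappa(n-\kappa)$ and $\binom{n-\kappa}\kappa$. For $n\leq25$, no such $\alpha\geq3$ allows $s=1+\beta t$ in this interval.

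\emph{$M$ fixes a partition into sets of size $m$.} Let $\Pi$ be the set of pairs of letters, and $X$ the set of pairs inside a part. Some $K$-orbit has $|j-\mu|\geq1/(n-1)$. Hence $d-1<n^2(n-1)^2(m-1)(n-m)/16$, so $n\leq12$ or $n=2m\leq24$. Here $\alpha\mid m^2\binom{n/m}2$, and $(*)$ fails.

\emph{$M$ is primitive on the letters.} Then $d\in\{15,120,840,2520\}$ by \cite{AB}, and $(*)$ fails. If $u=1$, then $d=15$ and $c'=13\nmid|M|$.
\end{proof}

Now let $T$ be any other group of Lie type over $\mathbb F_q$, where $q=p^f$. We regard $PSU_4(2)$ as $PSp_4(3)$. If $H$ normalizes a non-trivial $p$-subgroup of $T$, we choose $M$ parabolic, as the Borel--Tits theorem allows. Write $[n]_\eps=|((\eps q)^n-1)/(\eps q-1)|$.

Put $M_1=|M|/\gcd(d,|M|)$. Since $\gcd(s,d)\mid w<\alpha/2$, the integer $s$ divides $wM_1$. If $d_p>w$, then also $s_p\mid w$. Hence
\begin{equation}\label{test}
d<\alpha M_1,\qquad\text{and}\qquad d<\alpha\,(M_1)_{p'}\ \text{ if }\ \alpha\leq2d_p .
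\end{equation}
If $c>1$, then
\begin{equation}\label{test2}
d/2<s\leq\max\bigl(|M|_{p'},\ |M|/(2d_p)\bigr).
\end{equation}
Indeed, if $p\mid c'$, then $p\nmid s$. Otherwise $s_{p'}\leq|M|_{p'}/c'$, and either $s_p\leq w<c'$, or $d_p\leq w<c$ and $s\leq|M|/(c\ell)$.

\begin{lemma}\label{list}
Let $M$ be non-parabolic. Then either $c=1$ and $(v,k)$ is $(36,21)$, $(56,45)$ or $(144,78)$, or, up to isomorphisms, one of the following holds:
\begin{enumerate}
\item[(R1)] $\Sigma$ is an orbit of non-singular points in an orthogonal space of dimension $n\geq5$. This includes the pairs $O^\eps_{2m}(q)<Sp_{2m}(q)$ and $SL_3^\eps(q)<G_2(q)$, where $n=2m+1$ and $n=7$, and the pair $G_2(q)<\Omega_7(q)$, where $n=8$.
\item[(R2)] $T=PSL_n^\eps(q)$ and $M$ has type $GL_1^\eps\times GL_{n-1}^\eps$.
\item[(R3)] $T$ is classical of dimension $n\geq5$, with $n\geq7$ if orthogonal, and $M$ fixes the two summands of a direct (in the non-linear cases, orthogonal) decomposition. Their dimensions are $i$ and $n-i$, with $2\leq i\leq n/2$.
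\item[(R4)] $T=F_4(q)$ and $M$ has type $B_4(q)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Here $p\mid d$, so $p\nmid\alpha$. Outside (R1)--(R4), $G$ is not $2$-transitive on $\Sigma$, so $u\geq2$. By \cite{AB,YLLC} and \cite[Theorem 1.6]{ABD2}, the inequality $d<2|M|$ leaves the families below and finitely many further pairs, all with $q\leq5$.

\begin{center}\small
\begin{tabular}{lll}
\hline
$T$ & type of $M$ & a multiple of $\alpha$\\ \hline
$PSL_{2m}^\eps$, $m\geq2$ & $GL_m^\eps(q)\wr2$ & $[m]_\eps^2$\\
$PSL_{2m}^\eps$, $m\geq2$ & $GL_m(q^2)$ & $(q^{2m}-1)/(q^2-1)$\\
$PSL_{2m}^\eps$, $m\geq3$ & $Sp_{2m}(q)$ & $(q^{2m}-1)(q^{2m-2}-1)/(q^2-1)$\\
$PSp_{2m}$, $m\geq4$ & $Sp_m(q)\wr2$ & $(q^m-1)^2/(q^2-1)^2$\\
$PSp_{2m}$, $m\geq4$ & $Sp_m(q^2)$ & $(q^{2m}-1)/(q^4-1)$\\
$P\Omega_{2m}^\pm$, $m\geq5$ & $GL_m^\eps(q)$ & $[m]_\eps[m-1]_\eps/[2]_\eps$\\
$E_6^\eps$ & $F_4$ & $(q^{12}-1)(q^4+1)$\\
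any & a form of $T$ over $\mathbb F_{\sqrt q}$ & number of long root elements of $M\cap T$\\
$F_4$ & $D_4$; ${}^3D_4$ & $|M:A_3(q)|$; $|M:A_2(q)|$\\
$E_6^\eps$ & $D_5^\eps T_1$ & $|M:D_4(q)|$\\
$E_7$ & $E_6^\eps T_1$; $A_1D_6$ & $|M:D_5^\eps(q)|$; $|M:A_5(q)|$\\
$E_8$ & $A_1E_7$ & $|M:A_1(q)A_1(q)D_6(q)|$\\
$Sp_4$; $G_2$; $F_4$ & ${}^2B_2$; ${}^2G_2$; ${}^2F_4$ & $|M|$\\
$P\Omega_8^+$, ${}^3D_4$ & $G_2$ & $|M|$\\ \hline
\end{tabular}
\end{center}

The last column uses the fact that $\alpha$ divides the size of any $M$-set mapping equivariantly to $\Sigma\setminus\{\Delta\}$. In lines 1 and 4, interchange two minimal non-degenerate summands. In lines 2, 5 and 6, change the sign of the preserved structure on a minimal summand. In line 3, add an isotropic form of rank $2$. In line 7, add a singular element of trace $0$ to the identity of the Albert algebra. In line 8, move $\Delta$ along the long root subgroups that meet $M$. Lines 9--12 are from \cite[Theorem 4.1]{ABD2}; for ${}^2E_6(2)<E_7(2)$ use $|M|$ instead.

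So $\alpha$ divides the greatest common divisor of $d-1$ and the entry. This divisor is often bounded. For example, it divides $9$ or $35$ in line 3 with $m=3$, it divides $45$ or $1547$ in line 7, and it divides $9$ or $7$ in line 8 for $PSL_3(q)$. Substituting it in \eqref{test} leaves finitely many pairs, all with $q\leq32$.

Among all remaining pairs, $(*)$ has only the solutions $(T,d,s)=(PSU_3(3),36,21)$, $(PSL_3(3),144,78)$ and $(PSL_3(4),56,45)$. Suppose $c>1$. The first two give $\ell=2$ and $k=\lambda(\lambda+1)$. The third gives $(c,\ell)=(6,3)$ or $(16,4)$, and $c\ell s\nmid|M|$.
\end{proof}

For $(56,45)$ the socle is flag-transitive, since $|G:T|$ is a power of $2$ and $k$ is odd.

In (R1), (R2) and (R4), let $Y$ be the large normal subgroup of $M$ of Lie type, for instance $\Omega_{n-1}(q)$, $SL_{n-1}^\eps(q)$ or $B_4(q)$.

\begin{lemma}\label{rank1}
Let $c>1$, and suppose that $H$ normalizes no non-trivial $p$-subgroup of $T$. Then {\rm(R1)} and {\rm(R4)} do not occur, and $Y\leq H$ in {\rm(R2)}.
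\end{lemma}

\begin{proof}
In (R1) and (R4), $M/Y$ is nilpotent and $HY$ is self-normalizing, so $HY=M$. Thus in every case we may assume that $H\cap Y$ is a proper subgroup of $Y$ with $O_p(H\cap Y)=1$ and index dividing $c$.

First let $T=Sp_{2m}(2)$, acting $2$-transitively. If $u\geq2$, then $c<d$. So either $c=2^{m-1}(2^m-1)$ and $\gcd(c-1,d-1)=1$, or $(d,c)=(36,8)$ and $(k,\lambda)=(42,6)$. Both are excluded. If $u=1$, then $H$ is transitive on the singular vectors and $c<d^2$, which forces $m\leq5$. Then $c'$ divides $\gcd(d-2,|M|)=2$, so $c=d$. But $Y$ has no subgroup of index $d$.

In the other cases $u\geq2$. The stabilizer of a second, orthogonal, point gives a subdegree, and we get $\alpha\mid\Phi$ as below. The last column follows from Lemma \ref{cong}.

\begin{center}\small
\begin{tabular}{llll}
\hline
case & $d$ & $\Phi$ & $c<$\\ \hline
(R1), $n=2m+1$ & $q^m(q^m+\eps)/2$ & $(q^m-\eps)/(2,q-1)$ & $3\Phi$ ($q$ odd), $4\Phi$ ($q$ even)\\
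(R1), $n=2m$, $q\leq3$ & $q^{m-1}(q^m-\eps)/(2,q-1)$ & $(q^{m-1}-\eps)/(2,q-1)$ & $(2q-1)\Phi$\\
(R2) & $q^{n-1}[n]_\eps$ & $[n-1]_\eps$ & $(2q-\eps)\Phi$\\
(R4) & $q^8(q^8+q^4+1)$ & $q^4+1$ & $3\Phi$\\ \hline
\end{tabular}
\end{center}

There are two provisos, both in (R1).
\begin{itemize}
\item Let $n=2m$ and $q\geq4$. Then there are subdegrees dividing $fq^{m-1}(q^{m-1}\pm1)$ for both signs. So $\alpha\mid2f$ and $c<4f^2$.
\item Let $n$ be odd and $q$ even. Field automorphisms may fuse suborbits, and we only get $\alpha\mid f_1\Phi$, where $f_1$ is the odd part of $\gcd(f,q-2)$. Suppose $f_1>1$, so $q\geq8$. Then $c<\min(f^2\Phi^2,|M|/d)$, which forces $H\cap Y$ into a subgroup of type $Sp_{2m-2}(q)$. So $\Phi\mid c$. As $\gcd(a,c)=\gcd(\ell',c')=1$, we get $a\mid f$ and $\gcd(\alpha,\Phi)\leq e<f$. Then $c<f^3$, which is absurd.
\end{itemize}

Compare these bounds, and $c<|M|/d$, with the least index of a proper subgroup of $Y$ with trivial $O_p$ \cite{BHRD,KL}. This leaves only the following degrees $d$:
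\begin{itemize}
\item[(R1)] $36$, $45$, $117$, $120$, $126$, $136$, $325$, $351$, $1225$, $2016$, $2080$, $3321$, $7381$, $7750$;
\item[(R2)] $63$, $117$, $496$, $540$, $4941$, $5440$, $9801$, $13000$.
\end{itemize}
These actions all fail $(*)$.
\end{proof}

\begin{lemma}\label{red}
Suppose that $K$ is maximal in $G$, and that one of the following holds: $M$ is as in {\rm(R3)}; $M$ is as in {\rm(R2)} and $Y\leq H$; or $G\leq P\Gamma L_n(q)$, $c>1$ and $H$ is reducible. Then $K$ is reducible. Moreover, {\rm(R3)} with $c>1$ does not occur for $T=P\Omega_8^+(q)$.
\end{lemma}

\begin{proof}
In (R3) with $c>1$, inequality \eqref{test2} gives $i<n/3$ or $T=PSp_6(q)$. For $P\Omega_8^+(q)$ it gives $i=2$ and $q\leq4$, and $(*)$ fails.

If $u=1$, then $K$ fixes a class, so let $u\geq2$. Then $|K|$ divides $|M|$ and $|K|>|M|/d$. If $c>1$, also $|K|>d$. By Lemma \ref{basic}(2), every element of $K$ fixes a class. In (R2), $K$ contains transvections and $|Y|$ divides $|K|$.

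As $|K|^3>|G|$, an irreducible $K$ is listed in \cite{YLLC}. Each group there that meets the conditions on the order and on transvections contains an element fixing no class. In the infinite families, one can take an element whose proper non-zero invariant subspaces have dimension $n/2$, or, when $i\geq2$, dimensions $1$ and $n-1$. Where there is none, one can take an element cycling the summands of an imprimitive decomposition, or a regular unipotent element of $K$.
\end{proof}

\begin{lemma}\label{para}
If $M$ is parabolic, then $T$ has projective type, and Theorem \ref{QP}(2) or (3) holds.
\end{lemma}

\begin{proof}
\emph{Step 1. If $G\leq P\Gamma L_n(q)$, then $H$ and $K$ do not both fix subspaces with dimensions in $[2,n-2]$.}

Suppose they do, with dimensions $i$ and $i'$. Applying a graph automorphism, assume $i+i'\leq n$. Let $X,X'$ be the sets of projective points in the two subspaces. If $q>2$ or $i+i'<n$, then $\mu\leq1/2$, so
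\[
\theta^{-1}\leq q^{i+i'}[n-i][n-i']/([i][i']).
\]
If $q=2$ and $i+i'=n$, then $|j-\mu|\geq1-\mu$, so
\[
\theta^{-1}\leq2^n(2^i-1)^2(2^{i'}-1)^2/(2^i+2^{i'}-2)^2 .
\]
In both cases $\theta^{-1}+1$ is less than the number of $i$-spaces, contrary to Lemma \ref{arith}(4).

\emph{Step 2. If $c>1$, then $p\mid a$.}

Suppose not. If $H$ normalized a parabolic subgroup conjugate to its opposite, the opposite conjugates would form an $H$-invariant set of $p$-power size, and $a$ would be a power of $p$. So $T$ is $PSL_n(q)$, $P\Omega^+_{2m}(q)$ with $m\geq5$ odd, or $E_6(q)$, and $G$ contains no graph automorphisms. As $\gcd(\ell',c')=1$, either $p\nmid\alpha$ or $c_p\leq e<a$. Since $d\equiv1\pmod q$, we also have:
\begin{itemize}
\item[$(\dagger)$] if $p\mid s$, then $q\mid\ell'$, $p\nmid c'$, $qc_p\mid\ell$ and $c'>q$.
\end{itemize}
The hypothesis of $(\dagger)$ holds if $O_p(K\cap T)\neq1$. Otherwise this normal subgroup of $K$ would fix every class in $S$, but in these actions no non-identity element fixes more than half of $\Sigma$ \cite{GM}. In particular $H\not\geq O^{p'}(M\cap T)$: this would give $c\mid q-1$, and $K$ would contain a Sylow $p$-subgroup of $T$.

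Let $T=P\Omega_{2m}^+(q)$. Then $M$ fixes a maximal totally singular subspace, on which $H$ is irreducible. The subdegrees give $\alpha\mid q[m]$, so $c<q^2[m]^2$ and $c_p<[m]^2$. Hence $H$ covers $SL_m(q)$ and contains the unipotent radical, a contradiction.

Let $T=E_6(q)$. Up to symmetry $M$ has type $P_1$ or $P_3$, with $\alpha\mid q(q^4+1)$ or $\alpha\mid q[5]$ respectively. As $\gcd(q^4+1,[5])=1$, the group $H$ lies in no smaller parabolic subgroup.

For $P_1$, the bound $c<\alpha^2$ forces $H$ to induce $B_4(q)$ in the Levi factor. Thus $c>q^8$ is divisible by $q^4[5]$, and $p\mid\alpha$. Then $e=q^4$, $a=q^4+1$ and $c'=\alpha-1$. But $[5]\nmid p^j(q^4+1)-1$ for $p^j\leq q$.

For $P_3$, the group $H$ contains the radical and $SL_5(q)$. So it meets the factor $SL_2(q)$ in a proper non-parabolic subgroup, and $c_p\leq q$. Then $|K\cap T|_p\geq q^{35}$, so $O_p(K\cap T)\neq1$. By $(\dagger)$, $qc_p$ divides $|M^\Delta|$, whence $c_p\leq f_p$. Thus $q=4$, or $q=16$ and the subgroup is $SL_2(4)$. Now $a$ divides $[5]$ and $|M^\Delta|$, so $q=16$ and $a=5$. But $|SL_2(16):SL_2(4)|=68\not\equiv1\pmod5$.

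Let $T=PSL_n(q)$. By Lemmas \ref{list}--\ref{red}, $K$ is reducible. By Step 1, duality and a graph automorphism, we may assume that $M$ fixes a $1$-space $U$ and that $H$ is irreducible modulo $U$.

Suppose $p\nmid s$. Then $u\geq2$ and $O_p(K\cap T)=1$, so $c_p\geq q^{n-1}$. As $c<s<2q^{n-1}$, we get $c=q^{n-1}$. So $K$ complements the radical in the stabilizer of a point or hyperplane. Its orbits on $\Sigma$ are then shorter than $c$, a contradiction.

So $(\dagger)$ applies, and $H$ does not cover $SL_{n-1}(q)$. From $c<a\alpha\leq q[n-1]^2$ we get $n\leq5$. If $u=1$, then $c'>q$ divides $\gcd(d-2,|M\cap T|)$. This number is at most $2$ for $n\leq4$. For $n=5$ it is a power of $3$ smaller than $c/[4]$, whereas $c'=c/e>c/[4]$.

Hence $u\geq2$ and $c<d$. Either $n=3$, or $d=31$ and $c\in\{8,28\}$. The latter contradicts $c_p<a\mid\gcd(c-1,d-1)$. If $n=3$, then $u<(q+1)/c_p$ by $(\dagger)$. So $K$ fixes no line, and therefore fixes a point. The elations of $K$ with that centre have orbits of length at least $q/c_p$ on the other points. Thus $u\geq1+q/c_p$, a contradiction.

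\emph{Step 3. For a suitable $M$, the group $H$ contains $O^{p'}(M\cap T)$.}

We may assume $c>1$. By Step 2, $H$ and $K$ contain Sylow $p$-subgroups of $T$. So $O^{p'}(P)\leq H\cap T\leq P$ and $O^{p'}(P')\leq K\cap T\leq P'$ for parabolic subgroups $P,P'$ \cite{Se}.

For a node $\nu$ of the relative Dynkin diagram, let $q_\nu$ be its parameter and $o$ the length of its $G$-orbit. Among the nodes omitted by $P$, choose $\nu$ with $(q_\nu,o)$ minimal, and let $M$ omit just its orbit. The neighbours of $\Delta$ form a suborbit, which shows that $\alpha_p\leq q_\nu o_p$. Suppose that $P\neq M\cap T$. The image $L$ of $B\cap\Delta$ in $M/N_G(P)$ is a union of Bruhat cells, and is a block of a $2$-design on that set.

If $G$ has no graph automorphisms, then $L$ is one cell. The replication number of this design has $p$-part $|L|_p$ and is divisible by $a$. So $|L|_p>1$, and hence $|L|_p\geq q_\nu$. As $|L|$ divides $\ell$ and $p\nmid c$, we get $\alpha_p\geq pq_\nu$, a contradiction.

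Otherwise $\alpha$ is a power of $p$ and $c<(qo_p)^2$. So $M/N_G(P)$ is a projective line or, when $o_p=2$, a product of two such lines. As $L$ contains two opposite elements, $\ell\geq qo_p\geq\alpha$, again a contradiction.

\emph{Step 4. $S$ is the set of parabolic subgroups opposite to $P'$.}

By Step 3 and its dual, $N_G(P)$ and $N_G(P')$ are maximal. By Lemma \ref{basic}(2) we have $1_P^T=1_{P'}^T$. So $P'$ is conjugate to $P$ or to its opposite. The set $S$ is an orbit of $N_G(P')$, so the images of $S$ form a symmetric design and $\alpha\mid s$.

First suppose that $P$ is not conjugate to its opposite.
\begin{itemize}
\item For $PSL_n(q)$, Step 1 gives $d=[n]$. If $P'$ is conjugate to $P$, then $u=1$. So $c>1$, and $q[n-1]$ divides $f^2$ by Lemma \ref{arith}(6), which is impossible. Otherwise the claim holds.
\item For $P\Omega_{2m}^+(q)$, let $\Pi$ be the set of singular points, and $X,X'$ the two maximal subspaces. Then $|j-\mu|\geq\mu-1$. This gives $\theta^{-1}\leq(q^{m-2}[m]/[m-2])^2<d-1$, a contradiction.
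\item For $E_6(q)$, the case $q=2$ fails $(*)$, so let $q\geq3$. If $P'$ has opposite type, the open cell is longer than $d/2$ and the claim holds. Otherwise $s=q^8(q^4+1)[5]$ or $s=q^{19}(q^2+1)[5]$. With $\Phi=q(q^4+1)$ or $q[5]$ respectively, $u\Phi/(d-1)$ must be a multiple of $w$, hence of $\gcd(s,d)$. For $P_1$ it lies strictly between $1$ and $2$. For $P_3$ it lies strictly between $q^2+1$ and $2(q^2+1)$ if $q\geq4$, and it is not an integer if $q=3$. But here $q^2+1$ divides $\gcd(s,d)$.
\end{itemize}

Now let $P$ be conjugate to its opposite, so that $\alpha\mid q_\nu o_p$. If the claim fails, the open cell has density at most $u/d<w/\alpha$. By the order formulae, its density exceeds $1/2$ if $q\geq5$ or $q_\nu>q$. It exceeds $3/8$ if $q=4$, and $1/3$ if $q=3$ and $o=1$. This leaves $o>1$ with $(q,\alpha)=(3,3)$ or $(2,4)$.

In these cases $\alpha\mid s$ requires $d\equiv4\pmod9$ or $d\equiv5\pmod{16}$ respectively. For $q=3$ we always have $d\equiv7\pmod9$. For $q=2$ the congruence holds only for $F_4(2)$ with $d=21928725$, and there $s\nmid|M|$.

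\emph{Step 5.} In the point-line geometry on $\Sigma$, each line through $\Delta$ has exactly one point outside $S$. Hence $\beta/\alpha=1-1/q_\nu$, that is, $d=(q_\nu s-1)/(q_\nu-1)$.

For untwisted $T$, this says that all coefficients of the Poincar\'e polynomial of $T/P$ equal $1$. So $T$ has projective type. For twisted $T$, the order formulae force rank one. Then $u=1$ and $c>1$, and $q_\nu$ divides $|\Out(T)|^2$, which is impossible. Lemma \ref{proj} completes the proof.
\end{proof}

\begin{lemma}\label{rest}
If neither $H$ nor $K$ normalizes a non-trivial $p$-subgroup of $T$, then none of {\rm(R1)--(R4)} occurs.
\end{lemma}

\begin{proof}
Consider (R3). Apply Lemmas \ref{list} and \ref{rank1} to the dual design if $K$ is not maximal, and Lemma \ref{red} if it is. As $|K|\leq|M|$, it follows that $K$ also fixes a decomposition as in (R3). Let $i\leq i'$ be the smaller dimensions in the two decompositions.

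Let $\Pi$ be the set of transvections if $T$ is linear or unitary, the set of projective points if $T$ is symplectic, and a $G$-orbit of non-singular points if $T$ is orthogonal. Apply Lemma \ref{mix} to the elements of $\Pi$ supported on the summand of dimension $i$ of one decomposition, and to those supported on the summand of dimension $n-i'$ of the other.

Unless $q=2$, $i=i'$ and $T$ is symplectic or orthogonal, we have $\mu\leq1/2$. Then $d-1<|\Pi|^2/(|X||X'|)$, which the order formulae contradict. In the excepted cases, bound $|j-\mu|$ below by the distance from $\mu$ to the nearest integer. This leaves only $Sp_6(2)$ and $\Omega_8^\pm(2)$ with $i=2$, and these fail $(*)$.

In (R1) and (R4), Lemma \ref{rank1} gives $c=1$, and dually $K$ is maximal. Compare the orders of $H$ and $K$ and their numbers of long root elements, and note that the images of $M$ under triality are transitive on $\Sigma$. It follows that $K$ fixes a non-singular point of the same geometry. In (R2), the same lemmas and Lemma \ref{red} show that $K$ lies between conjugates of $Y$ and $M$.

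So $S$ is determined by the value of an inner product, up to sign and field automorphisms; in (R2) and (R4), use the trace of the product of two idempotents. Counting, and using $\alpha\geq3$ and $u\geq2$, we find that $s>d/2$ only in the following cases. Each time, $t$ must divide $s-1$.
\begin{itemize}
\item (R1), $n=2m+1$. Either $s=jq^{m-1}(q^m-\eps)$ with $j\mid f$ and $q\in\{3,4,8,16\}$, or $s=(q^{m-1}+\eps)(q^m-\eps)$ with $q\leq4$. Then $q^m+2\eps$ divides $2f_1(6j-q)$ or $8q-12$ respectively, which is false.
\item (R1), $n=2m$, $q\leq3$. Here $s=y^2-1$ or $y(y\pm1)$, where $y=q^{m-1}$. Then $2y+\eps$ divides $7$ if $q=2$, and $3y+2\eps$ divides $14$ or $11$ if $q=3$. Both are false for our groups.
\item (R2), $T=PSU_n(4)$ with $s=10\cdot4^{n-2}[n-1]_-$, or $T=PSU_n(2)$ with $s=9[n-1]_-[n-2]_-$. Then $|(-q)^n-q-1|$ divides $26$. This gives only $PSU_4(2)$, which we regard as $PSp_4(3)$.
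\item (R2) with $T=PSU_3(3)$, or (R4) with $q=2$. These fail $(*)$.\qedhere
\end{itemize}
\end{proof}

\begin{proof}[Proof of Theorem \ref{QP}]
Combine Lemmas \ref{ONS}, \ref{alt}, \ref{list}, \ref{para} and \ref{rest}. If $K$ normalizes a non-trivial $p$-subgroup of $T$, apply Lemma \ref{para} to the dual design. It shows that $H$ contains a Sylow $p$-subgroup of $T$, so $M$ is parabolic.
\end{proof}

\section{Groups with an intransitive normal subgroup}

We prove Theorem \ref{main} by induction on $v$, together with the following addendum: \emph{if $k<2\lambda$, then $G$ has a point-transitive quasisimple normal subgroup of projective type on a partition with $(q,c)=(16,5)$.} By Theorem \ref{QP}, we may assume that $G$ is not point-quasiprimitive. We also assume that the parameters are not those of Theorem \ref{main}(1).

Let $N$ be an intransitive minimal normal subgroup with shortest orbits, and let $\Sigma$ be its set of orbits. Put $G_0=G(\Sigma)$. Every non-trivial normal subgroup of $G$ contained in $G_0$ is transitive on each class.

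Apply Theorem \ref{QP} or induction to $\D/N$. A quotient as in Theorem \ref{QP}(1) forces $\ell=2$ and $k=\lambda(\lambda+1)$. So this quotient, like every other proper normal quotient, is of one of three kinds:
\begin{enumerate}
\item[(A)] $u=1$;
\item[(B)] as in Theorem \ref{QP}(2);
\item[(C)] imprimitive, with $\alpha=4$, $w=1$, $d\geq85$ and $c\in\{3,9\}$.
\end{enumerate}
Let $\bar S$ be the socle of $G^\Sigma$ in (A) and (B), and the quasisimple subgroup of the addendum in (C). In (A) we use the list of $2$-transitive groups \cite{Ka}.

\begin{lemma}\label{grid}
A normal subgroup $C$ of $G$ that centralizes $N$ and is transitive on $\Sigma$ is point-transitive.
\end{lemma}

\begin{proof}
Otherwise let $\Sigma'$ be the set of $C$-orbits, and $d'=|\Sigma'|$. The common refinement of $\Sigma$ and $\Sigma'$ has $dd'$ classes, and $\theta^{-1}\leq(\min(d,d')-1)^2$. By Lemma \ref{arith}(4) the refinement is trivial. So the point set is $\Sigma\times\Sigma'$, and the blocks decompose likewise.

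If $C$ were flag-transitive on $\D/N$, the incidence matrix of $\D$ would be the Kronecker product of those of $\D/N$ and $\D/C$. It would then have two different non-principal singular values. So $C$ is not flag-transitive on $\D/N$, nor is $N$ on $\D/C$.

By symmetry assume $d\leq d'=c$. Then $u=1$ and $\theta^{-1}=(d-1)^2$. As $C^\Sigma$ is not $2$-transitive, $d$ is a prime power or $28$. If $d=d'$, then $\ell=d/2$. So either we are in Theorem \ref{main}(1), or $d=28$; in the latter case $7^3\mid vk$, while $|G|$ divides $|P\Gamma L_2(8)|^2$.

If $d<d'$, then $\D/C$ is of kind (B) or (C). In (B), $N$ would be flag-transitive on it. In (C), $d\leq9$ and $\theta^{-1}\geq256$.
\end{proof}

\begin{lemma}\label{abel}
$N$ is abelian.
\end{lemma}

\begin{proof}
Suppose $N=T_1^m$ with $T_1$ non-abelian simple, and put $C=C_G(N)$. If $C$ is point-transitive, then $N^\Delta$ is regular. By Lemma \ref{basic}(1) it admits a fixed-point-free group of automorphisms of coprime order, so it is solvable \cite{Ro}. This is false. By Lemma \ref{grid}, $C^\Sigma\not\geq\bar S$. So $\bar S$, modulo its centre if non-abelian, is a chief factor of $G/NC\leq\Out(T_1)\wr S_m$.

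Let $P(\cdot)$ denote the minimal permutation degree. A non-identity automorphism fixes at most $v/2$ points \cite{Fe}, so $m_1\geq m/2$ of the factors act non-trivially on $\Delta$. Then $P(T_1)^{m_1}\leq c\leq(\alpha-1)^2$ by \cite[Proposition 5.2.7]{KL}.

If $\bar S$ is non-abelian with simple quotient $T$, then $P(T)\leq m$. But $5^{\lceil P(T)/2\rceil}>(\alpha-1)^2$ in each of (A), (B), (C).

So $\bar S$ is elementary abelian of order $d=r^f$. If it is a section of $S_m$, then $d\leq3^{m/3}$ \cite{KP}, and $d^2<5^{m/2}\leq c$. Otherwise the kernel of $G$ on the factors is transitive on $\Sigma$. Then $M$ is transitive on the factors, and $m_1=m$. Also $r$ divides $|\Out(T_1)|$, and $d\leq r^m$, or $d\leq4^m$ if $T_1=P\Omega_8^+(q)$. Since $P(T_1)\geq r^2$, and $P(T_1)\geq16$ in the last case, again $c\geq d^2$, a contradiction.
\end{proof}

Write $c=p^m$; from now on $p$ denotes this prime. Let $V=O_p(G_0)$ and $C=C_G(V)$. As $Z(V)$ is transitive on each class, $V^\Delta=N^\Delta$. So $V$ is elementary abelian, $C\cap G_0=V$ and $H^\Delta\leq GL_m(p)$.

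Note that $p\mid c'\mid\beta$. The parameters $(176,126)$ and $(14080,12636)$ in (B) give $c=15$ and $c\in\{14,40,105\}$, so they do not occur. The parameters $(56,45)$ give $c=16$. In (A), Lemma \ref{arith}(7) gives
\begin{equation}\label{A}
2<c'\mid d-2,\qquad m<\tfrac32\log_pd .
\end{equation}
In particular $p\nmid d$ if $\bar S$ is abelian.

\begin{lemma}\label{central}
If $C^\Sigma\geq\bar S$, then Theorem \ref{main}(2) and the addendum hold.
\end{lemma}

\begin{proof}
Here $V=N$ is semiregular and central in the preimage $\hat S\leq C$ of $\bar S$. If $\bar S$ is an $r$-group, then $O_r(\hat S)$ contradicts Lemma \ref{grid}. Otherwise $T=\hat S'$ is quasisimple, and it is point-transitive by the same lemma. As $G_0$ centralizes $T$, it is semiregular, and $G_0=V$.

In (A) and (B), $H^\Delta$ is a quotient of $G^\Sigma/\bar S$. So $\alpha$ divides $|\Out(\bar S)|^2$, by Lemma \ref{arith}(6). This excludes $d=56$, and in (A) it leaves only $PSL_2(4)$ and $PSL_2(16)$ on $5$ and $17$ classes.

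Thus $T$ has projective type, say in characteristic $r\neq p$. The group $T_\Delta$ induces a subgroup of $V^\Delta$ on $\Delta$, so $O^{r'}(T_\Delta)$ acts trivially there, and Lemma \ref{proj} applies. In (C), the same argument applies to the coarser partition with classes of size $5c$. It gives $5c=5$, which is absurd.
\end{proof}

From now on $C^\Sigma\not\geq\bar S$, so $C=V$ in (A) and (B). We need a bound of Hall--Higman type. Put $\kappa_r=\prod_{j\geq1}(1+r^{-j})$. Then $\kappa_2<2.4$, $\kappa_3<1.6$, and $\kappa_r<1.3$ for $r\geq5$.

\begin{lemma}\label{sect}
Let a cyclic group of order $z>1$ act faithfully and irreducibly on an elementary abelian $r$-group $E$, where $r\neq p$. If $E:Z_z$ is a section of $GL_m(p)$, then $z<\kappa_rm$.
\end{lemma}

\begin{proof}
By the Frattini argument and Maschke's theorem, there are an $r$-subgroup $Q$ and an $r'$-element $\sigma$ normalizing it, such that $Q/\Phi(Q)\cong E$ and $\sigma$ acts on this quotient with order $z$. Passing to a composition factor, assume that $Q\langle\sigma\rangle$ is irreducible over $\overline{\mathbb F}_p$. Let $Q_1$ be a Thompson critical subgroup of $Q$, and consider its homogeneous components.

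Suppose that $Q$ moves the components. Then $\sigma$ permutes the $Q$-orbits cyclically. An $r'$-element normalizing a transitive $r$-group of degree $r^j$ has order at most $r^j$, by coprime action along a normal series. So some power $\sigma^y$ with $y\leq m$ fixes every component. It centralizes the permutation group induced by $Q$, which maps onto $E$. Thus $z\leq m$.

Otherwise $\sigma$ permutes the $y$ components cyclically. On each of them, $Q_1$ modulo scalars is a symplectic space of order $r^{2j}$, where $yr^j\leq m$. The element $\sigma^y$ acts on this space as a semisimple element of $Sp_{2j}(r)$, so with order $z'<\kappa_rr^j$. Then $\sigma^{yz'}$ centralizes $Q_1$, hence $Q$, and $z\leq yz'$.
\end{proof}

Let $W$ be $V$ or $N$. For a class $\Delta$, or an orbit $\Gamma$ of $N$ on blocks, let $X_\Delta$ or $X_\Gamma$ be the group of characters of $W$ that are trivial on the kernel of that orbit. These groups have order $c$. By Lemma \ref{basic}(2), each character lies in equally many $X_\Delta$ and $X_\Gamma$.

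For each of the $s$ orbits $\Gamma$ incident with $\Delta$, let $L_\Gamma\subset\Delta$ be the trace of one of its blocks. The traces of all blocks form a $2$-design on $\Delta$, so
\begin{equation}\label{four}
\sum_\Gamma|\chi(L_\Gamma)|^2=k-\lambda\qquad(1\neq\chi\in X_\Delta),
\end{equation}
and $\chi(L_\Gamma)=0$ unless $\chi\in X_\Gamma$. Hence each such $\chi$ lies in at least $(k-\lambda)/\ell^2=sw/\alpha$ of the groups $X_\Delta$. If $X_\Delta=X_\Gamma$ for one incident pair, then all these groups coincide and $W$ is semiregular. This happens in particular if $m=1$. As $G/C$ is non-abelian, $m\geq2$.

\begin{lemma}\label{nonab}
If $\bar S$ is non-abelian, then $(v,k,\lambda)=(1408,336,80)$.
\end{lemma}

\begin{proof}
Take $W=V$. In (C) we have $c=9$, and $V$ is not semiregular because $GL_2(3)$ is solvable. For $\chi\neq1$ put $\Sigma_\chi=\{\Delta:\chi\in X_\Delta\}$. There are at most $16d/s<22$ non-empty sets $\Sigma_\chi$, and $\bar S$ permutes them non-trivially. So $\bar S=PSL_2(16)$ and $d=85$. Some $\Sigma_\chi$ has $17$ images and size at least $16$. It is invariant under a Borel subgroup, so it has size $80$. But $17\cdot80>4d$.

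In (A) and (B), the kernel $G(\Delta)$ is intransitive on the $s$ orbits $\Gamma$ incident with $\Delta$. Otherwise all the $L_\Gamma$ are translates of one set, and \eqref{four} gives $X_\Delta=X_\Gamma$. Then $V$ is semiregular and $G(\Delta)\leq C=V$, which is absurd. Put $\bar M=M^\Sigma/G(\Delta)^\Sigma$. This is a quotient of $H^\Delta\leq GL_m(p)$.

Suppose that $\bar S$ has projective type in (B), with $q=r^f$. Then $G(\Delta)^\Sigma$ does not contain the unipotent radical. So $\bar M$ has a section as in Lemma \ref{sect} with $z\geq q+1$. But $p\mid q-1$ and $p^m\leq(q-1)^2$, which give $\kappa_rm<q+1$.

Suppose that $d=56$ and $c=16$. Then $\bar M$ involves $A_6$, so $H^\Delta$ is $A_6$ or $S_6$, and $G_0=V$. Hence $PSL_3(4)$ is transitive on the union of the sets $X_\Delta\setminus\{1\}$. This union has at most $840/9$ elements, and $A_6$ has an orbit of length $15$ on it. So it is $PG(2,4)$, and the sets $X_\Delta\setminus\{1\}$ are complements of hyperovals. Two distinct ones share between $9$ and $14$ points, which is impossible for subgroups.

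In (A), the group $\bar M$ has a section as in Lemma \ref{sect}, with $r$ the defining characteristic and $z$ as follows.

\begin{center}\small
\begin{tabular}{ll|ll}
\hline
$\bar S$ & $z$ & $\bar S$ & $z$\\ \hline
$PSL_2(q)$, $PSL_3(q)$ & $(q-1)/(2,q-1)$ & ${}^2B_2(q)$, ${}^2G_2(q)$ & $q-1$\\
$PSL_n(q)$, $n\geq4$ & $(q^{n-2}-1)/(n-1,q-1)$ & $Sp_{2n}(2)$ & $2^{n-1}\mp1$\\
$PSU_3(q)$ & $(q^2-1)/(3,q+1)$ & $A_d$ & $(r-1)/2$\\ \hline
\end{tabular}
\end{center}

For $A_d$, take $r$ to be the largest prime below $d$. Then $r\neq p$, since $d-2=p$ would give $m=1$ or $k=\lambda(\lambda+1)$.

Lemma \ref{sect} and \eqref{A} give $d\leq528$, a bound that also covers the remaining $2$-transitive groups. In this range we solve \eqref{u1} subject to \eqref{A} and $m\geq2$. We keep the solutions for which $z<\kappa_rm$ and $|\bar M|$ can divide $|GL_m(p)|$. There are two: $(\bar S,d,c)=(M_{22},22,64)$ and $(PSL_2(9),10,16)$.

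The first gives $(1408,336,80)$. In the second, $|\bar M|_3=9=|GL_4(2)|_3$, so $G_0$ is a $3'$-group. Then $|H|_3=9$, whereas $k=54$ divides $|H|$.
\end{proof}

\begin{lemma}\label{aff}
$\bar S$ is not abelian.
\end{lemma}

\begin{proof}
Suppose that $E=\bar S$ is abelian of order $d=r^f$. Then $p$ is odd and $p\neq r$. We may choose $N$ with $C_G(N)=V$. Indeed, if $C_G(N)$ covers $E$, then $E$ lifts to a subgroup of $G$, and we replace $N$ by a minimal normal subgroup of $G$ inside $[V,E]$.

\emph{Suppose that $N$ is semiregular.} Then $G^\Sigma$ is a section of $GL_m(p)$. By \cite{Ka}, $M^\Sigma$ has an irreducible cyclic subgroup of order $z\geq\sqrt d$, with $z=d-1$ if $d$ is prime, apart from two kinds of exception. These are the groups of type $G_2(q)$, where we take $z=q^2-q+1$, and the sporadic affine degrees.

Lemma \ref{sect} and \eqref{A} leave $d=2^f\leq256$, $d\in\{9,25,4096\}$, and the sporadic degrees. For these, the solutions $(d,c)$ of \eqref{u1} and \eqref{A} with $m\geq2$ are
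\[
(2^5,5^3),\ (11^2,7^2),\ (11^2,17^2),\ (23^2,17^2),\ (23^2,31^2),\ (59^2,7^4),\ (59^2,71^2).
\]
The first has $z=31$, contrary to Lemma \ref{sect}. In the others, $r\nmid|GL_m(p)|$.

\emph{So $N$ is not semiregular.} Take $W=N$, with character group $\hat N$. The groups $X_\Delta$ are distinct, intersect trivially and generate $\hat N$. By Clifford's theorem, $\hat N$ is a sum of irreducible $G_0$-modules of a common dimension $\delta$. Each $X_\Delta$ and each $X_\Gamma$ is a submodule of length $h=m/\delta$. We claim that
\begin{equation}\label{len}
\operatorname{length}(\hat N)\leq h^2\,\frac{cd}{(c-1)(d-1)}.
\end{equation}
The argument is modelled on dimension bounds for dual hyperovals \cite{Yo}. Let $Z$ be a submodule such that $X_\Delta\cap Z$ has colength $\gamma>0$ in $X_\Delta$. For each $\Gamma$ we have $\sum_{1\neq\chi\in X_\Delta}|\chi(L_\Gamma)|^2=(c-1)(k-\lambda)/s$. So, by \eqref{four}, at most $sp^{-\gamma\delta}$ of the orbits $\Gamma$ incident with $\Delta$ have $X_\Delta\cap X_\Gamma\leq Z$.

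Replace $Z$ by $Z+X_\Delta$. This raises its length by $\gamma$. It lowers the sum over all $\Gamma$ of the colengths of $X_\Gamma\cap Z$ in $X_\Gamma$ by at least $s(1-p^{-\gamma\delta})\geq s(1-1/c)\gamma/h$. That sum equals $dh$ when $Z=0$, and \eqref{len} follows.

Let $Q_0$ be a Sylow $r$-subgroup of $G_0$. Let $Q\geq Q_0$ be a Sylow $r$-subgroup of the preimage of $E$. Suppose that $U=C_{\hat N}(Q_0)\neq0$. By coprime action $U$ is the sum of the groups $X_\Delta\cap U$, which have trivial intersection. So $Q/Q_0\cong E$ acts non-trivially on $U$. By the Frattini argument, all $d-1$ non-trivial characters of $E$ occur in $U$. Then \eqref{len} and \eqref{A} leave only $(d,c)=(11,27)$, which does not solve \eqref{u1}.

Hence $C_N(Q_0)=1$; in particular $G_0\neq V$. The group $E$ moves the submodules $X_\Delta$, so it acts faithfully on $\operatorname{End}_{G_0}(\hat N)$. Therefore
\begin{equation}\label{end}
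d-1\leq\dim\operatorname{End}_{G_0}(\hat N).
\end{equation}

Suppose that the Fitting subgroup of $G_0/V$ is trivial. Then $G_0$ induces a non-solvable group on each constituent. So $p^\delta\geq25$, and the endomorphism field of a constituent has degree at most $\delta/2$. By \eqref{four}, $X_\Delta$ is a union of proper submodules, so it is not cyclic and $h\geq3$. Now \eqref{len} and \eqref{end} give $d<\delta h^4$. This contradicts $d>p^{2\delta h/3}$.

So the preimage of the Fitting subgroup is $V:F$, where $F\neq1$ is a $p'$-group with $C_N(F)=1$. The group $F$ fixes exactly one point in each class and one block in each $\Gamma$; we may assume that it fixes $B$. We may also take $Q_0\leq N_G(F)$, so that $Q_0$ has the same fixed points.

As $r\nmid\ell$, the fixed point of $\Delta$ lies in $B$. Since $K=V_BN_K(F)$, the set $B\cap\Delta$ is an orbit of $V_B$. Thus $\ell'=1$ and $d-1=(c-1)/(c'-1)$. Write $c'=q$ and $c=q^y$. Here $y\geq3$ by \eqref{A}.

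The group $Q_0$ fixes just one of the $q$ orbits of $V_B$ on $\Delta$. So $r\mid q-1$, and hence $r\mid y+1$. By \eqref{len} and \eqref{end}, $q^{y-1}<1.3\,m^4$. The only solution with $d$ a prime power is $(q,y,d)=(5,3,32)$. Then $\dim N\leq9$, and $G^\Sigma$ is a section of $GL(N)$ containing $2^5:31$. This contradicts Lemma \ref{sect}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $k>\lambda(\lambda-3)/2$, the result is contained in \cite{Mo2}. Otherwise it follows, together with the addendum, from Theorem \ref{QP} if $G$ is point-quasiprimitive, and from Lemmas \ref{central}, \ref{nonab} and \ref{aff} if it is not.
\end{proof}

\end{document}
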